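\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\ep}{\varepsilon}
\newcommand{\de}{\delta}
\newcommand{\De}{\Delta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\Si}{\Sigma}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title[Lipschitz stability for the Gidas--Ni--Nirenberg theorem]
{Lipschitz stability for\\ the Gidas--Ni--Nirenberg theorem}
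\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study non-negative solutions of $\De_pu+\ka(x)f(u)=0$, $1<p<\infty$, where $|\ka-1|\le\ep$ and $f$ is positive and merely continuous. The solution either vanishes on the boundary of an open set that lies between concentric balls of radii $1$ and $1+\ep$, or decays in $\RN$. Under natural a priori bounds, we prove that $u$ differs from a radial function by at most $C\ep$. This rate is optimal. It replaces the logarithmic and H\"older rates known so far, and appears to be new even for the Laplacian in a ball, where we also allow Lipschitz non-linearities that change sign. The proof develops the quantitative method of moving planes of \cite{ABR} and \cite{CMV}, by means of scale invariant Harnack chains and of a linearization that does not differentiate $f$.
\end{abstract}
\maketitle

\section{Introduction}
The theorem of Gidas, Ni and Nirenberg \cite{GNN} is the model for most symmetry results in elliptic equations. It concerns the problem
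\begin{equation}\label{exact}
\De u+f(u)=0 \ \mbox{ and } \ u>0 \ \mbox{ in } \ B,\qquad u=0 \ \mbox{ on } \ \pa B,
\end{equation}
where $B=B_1$ is the unit ball of $\RN$, $N\ge2$, and $f$ is locally Lipschitz continuous. Its conclusion, reached by the method of moving planes, is that $u$ is radial and decreasing. There are versions for decaying solutions in $\RN$ (see \cite{LN}). By continuous Steiner symmetrization, Brock \cite{Br} extended the theorem to the $p$-Laplacian $\De_pu=\dv(|\na u|^{p-2}\na u)$ and to every positive continuous $f$.

Suppose now that the symmetry of the data is broken by an error of size $\ep$. How far from radial can a solution be? The question is not about the distance from a solution of \eqref{exact}. That problem may have many solutions, arbitrarily degenerate, and one asks for an estimate that is insensitive to this, as the symmetry theorem is.

The first answer is due to Rosset \cite{Ro}, who obtained a logarithmic estimate. Ciraolo, Cozzi, Perugini and Pollastro \cite{CCPP} proved a bound $C\ep^\alpha$, with a small exponent $\alpha$, for the Laplacian and Lipschitz $f\ge0$. The problem in $\RN$ was studied by Ciraolo, Cozzi and Gatti \cite{CCG}, again with a sublinear rate, and by Gatti \cite{Ga}, with a logarithmic rate, for the $p$-Laplacian. These papers use moving planes, as does \cite{SX} for the fractional Laplacian. For the $p$-Laplacian in bounded domains, H\"older estimates in integral norms were derived in \cite{CL} and \cite{DGPV} from the isoperimetric inequality and Pohozaev's identity. That approach admits discontinuous $f$, but needs a structural restriction on $f$ when $p<N$. To our knowledge, the optimal rate has not been determined in any of these settings.

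We show that the optimal rate is linear. The general statement is Theorem \ref{main}; here is its consequence for bounded domains.

\begin{theorem}\label{th:ball}
Let $1<p<\infty$, $M\ge1$, and let $f\in C([0,\infty))$ be positive in $(0,\infty)$. There is a constant $C=C(N,p,f,M)$ with the following property.

Let $0<\ep\le1/2$, let $\Om$ be open with $B_1\subset\Om\subset B_{1+\ep}$, and let $\ka$ be measurable with $|\ka-1|\le\ep$. If $u\in W^{1,p}_0(\Om)$ is a non-negative weak solution of
\begin{equation}\label{eq}
\De_pu+\ka(x)f(u)=0 \ \mbox{ in } \ \Om,\qquad 1/M\le\sup u\le M,
\end{equation}
then there is a non-increasing function $V$ such that
\[
|u(x)-V(|x|)|\le C\,\ep \ \mbox{ for all } \ x\in\Om .
\]
\end{theorem}

No regularity of $\pa\Om$ or $\ka$ is required, and no uniqueness or non-degeneracy for the unperturbed problem. The rate is the same for every $p$ and for every modulus of continuity of $f$. In $\RN$ we obtain a linear bound for the \emph{relative} error. For the critical Sobolev exponent, this gives a pointwise linear estimate of the distance from an Aubin--Talenti function (Corollary \ref{cor}).

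Two limitations should be stated. We do not cover the discontinuous non-linearities of \cite{CL} and \cite{DGPV}. Moreover, the constant $C$ comes from a compactness argument, which uses the exact symmetry theorems. For the Laplacian in a ball and Lipschitz $f$, we give a direct proof with a computable constant (Theorem \ref{explicit}).

Our starting point is the work of Ciraolo, Magnanini and Vespri \cite{CMV} on Serrin's overdetermined problem, which refines that of Aftalion, Busca and Reichel \cite{ABR}. There, the difference $w$ between the reflected solution and the solution solves a linear equation, and Harnack chains spread its smallness over the critical cap. The idea of \cite{CMV} is to use balls whose radii are proportional to the distance from the vertex of a cone. Each scale then costs a fixed factor, and the outcome is a H\"older estimate.

We use chains of the same kind at the maximum point of $u$, where $\De_p$ degenerates, and at infinity. However, we apply them to $\sup w^--w^-$, and we start them from the mirror, where $w$ vanishes. Each scale then \emph{gains} a fixed factor. This yields a maximum principle outside a fixed compact set, in the spirit of Berestycki and Nirenberg \cite{BN}. The smallness of $w$ has to be spread over that set only, and no power of $\ep$ is lost. (A linear rate by moving planes was obtained for the Soap Bubble Theorem in \cite{CV}.)

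A second ingredient is needed, because the usual equation for $w$ contains the difference quotient of $f$. We observe that, away from critical points, this quotient is the divergence of a vector field controlled by $\sup|f|$ alone. This reflects the classical fact that $f$ becomes a source term after a partial hodograph transform.

Section \ref{sec:2} contains the notation, the main statements and an outline of the argument. In Section \ref{sec:3} we prove the linear estimates and describe the limit profiles. The theorems are proved in Section \ref{sec:4}.

\section{Notation for the moving planes and the main results}\label{sec:2}
For a unit vector $\om$ and $\la\in\mathbb R$ we set
\[
\begin{array}{ll}
\pi_\la=\{x\cdot\om=\la\},\quad \cH_\la=\{x\cdot\om>\la\}, & x^\la=x-2(x\cdot\om-\la)\,\om,\\[2pt]
u^\la(x)=u(x^\la), & w_\la=u^\la-u .
\end{array}
\]
We write $w^\pm=\max(\pm w,0)$, $p'=p/(p-1)$ and $S=\{1/2<|x|<2\}$. The \emph{asymmetry} of $u$ about a point $z$ is
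\[
\cA(u,z)=\sup\{|u(x)-u(y)|:\ |x-z|=|y-z|\}.
\]

We use the following standard facts about $\De_p$ without further comment.
\begin{itemize}
\item The weak comparison principle holds, and so does Harnack's inequality for non-negative solutions of $-\De_pu=h\,u^{p-1}$ with $h$ bounded \cite{Se}.
\item If $u$ and $\De_pu$ are bounded, then $u$ satisfies interior $C^{1,\alpha}$ estimates. They hold up to the boundary of a ball if $u$ vanishes there \cite{Lb}. In particular, among such functions, uniform closeness implies interior $C^1$ closeness.
\item If moreover $|\na u|$ is bounded away from zero, then $u$ is a strong solution of a uniformly elliptic equation with H\"older coefficients. Hence it satisfies interior $W^{2,2N}$ estimates \cite[Chapter 9]{GT}.
\end{itemize}

Our main result is the following.

\begin{theorem}\label{main}
Let $1<p<\infty$, $f\in C([0,\infty))$, $0<\ep\le1/2$ and $|\ka-1|\le\ep$. Let $u\ge0$ be a weak solution of \eqref{eq}, in one of the following cases:
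\begin{itemize}
\item[(i)] $\Om=B$, $f>0$ in $(0,\infty)$, $u\in W^{1,p}(B)\cap C(\overline B)$, and $u\le\ep$ on $\pa B$;
\item[(ii)] $\Om=\RN$, $p<N$, $0<f(t)\le Mt^q$ for $0<t\le M$, and $u\le M(1+|x|)^{-\sigma}$, where $\sigma>0$ and $\beta:=\sigma(q-p+1)-p>0$;
\item[(iii)] $\Om=\RN$, $p=2$, $f\in C^1$, $f(0)=0$, $f'\le0$ in some interval $(0,t_0)$, and $u\le M(1+|x|)^{-\sigma}$, where $\sigma>0$.
\end{itemize}
Then there is a point $z$, with $z=0$ in case {\rm(i)}, such that
\begin{equation}\label{linear}
\cA(u,z)\le C\,\ep .
\end{equation}
In case {\rm(ii)}, $z$ can be chosen so that
\begin{equation}\label{relative}
u(x)\le(1+C\ep)\,u(y)\ \mbox{ whenever } \ |x-z|=|y-z| .
\end{equation}
The constant $C$ depends only on $N,p,f,M$ and, where they occur, on $q$ and $\sigma$.
\end{theorem}

For the Laplacian in a ball we can say more.

\begin{theorem}\label{explicit}
Let $s>N/2$ and $L,M\ge1$. Let $f:[0,1]\times[0,M]\to[-L,L]$ be non-increasing in the first variable and $L$-Lipschitz in the second, with $f(\cdot,0)\ge0$. Let $u\in H^1(B)\cap C(\overline B)$ be non-negative, with $1/M\le\max u\le M$, and suppose that, for some $\ep>0$,
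\[
-\De u=f(|x|,u)+g \ \mbox{ in } \ B,\qquad \|g\|_{L^s(B)}\le\ep,\qquad u\le\ep \ \mbox{ on } \ \pa B .
\]
Then $u(x)\le u(y)+C\ep$ whenever $|y|\le|x|$, where $C$ can be computed from $N,s,L,M$.
\end{theorem}

\begin{remark}\label{rem}
(a) In cases (i) and (ii), $u$ is $p$-superharmonic, so $V(r)=\min_{|x-z|=r}u$ is non-increasing. Theorem \ref{th:ball} then follows from case (i). Indeed, comparison with a radial function in $B_{1+\ep}$ gives $u\le C\ep$ outside $B_{1-\ep}$. For small $\ep$, we rescale $B_{1-\ep}$ to $B$, which multiplies $\ka$ by $(1-\ep)^p$, and we apply (i) with $C\ep$ in place of $\ep$.

(b) The rate is optimal whenever the unperturbed problem has a solution $U$. By Lemma \ref{lm:radial} below, $U$ is radial and is of class $C^2$ away from its center. Take a smooth field $X$ with $X\cdot\na U\not\equiv0$, supported in a small ball where $f(U)$ and $\na U$ do not vanish. Then $u(x)=U(x+tX(x))$ solves the equation with $\ka=1+O(t)$, and its asymmetry about any point is at least $c|t|$.

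(c) Theorem \ref{explicit} fails if $f(0)<0$. Let $\phi$ be the radial solution of $\De\phi+\mu\phi=0$ with $\phi(0)=1$, where $\mu>0$ is such that the first minimum of $\phi$ is at $r=1$. The function $u=1-(1-t^2)\,\phi(|x-te_1|)/\phi(1)$ is positive and solves $-\De u=\mu(u-1)$. It is $O(t^2)$ on $\pa B$, while $\cA(u,0)\ge c|t|$.
\end{remark}

To prove Theorem \ref{main}, we consider a sequence of solutions whose least asymmetry $A$ is much larger than $\ep$, and we show that their asymmetry is in fact $o(A)$. There are three steps.
\begin{itemize}
\item[(I)] Up to an error $o(A)$, the negative part of $w_\la$ in the whole cap is controlled by its values on a fixed compact set $K$ (Proposition \ref{prop:core}).
\item[(II)] We move the plane until $w_\la$ first vanishes at a point of $K$, and we disregard its sign elsewhere. Step (I) and a Harnack chain give symmetry in that direction, up to $o(A)$ (Proposition \ref{prop:one}).
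\item[(III)] In $\RN$, the critical planes of $N$ orthogonal directions meet at an approximate center, as in \cite{ABR} and \cite{CMV}.
\end{itemize}

\section{Harnack estimates and limit profiles}\label{sec:3}
The first lemma is our substitute for the Lipschitz continuity of $f$.

\begin{lm}\label{lm:div}
Let $D$ be open and $u_0,u_1\in C^1(D)\cap W^{2,2N}_{\rm loc}(D)$. Set $w=u_1-u_0$ and $u_t=u_0+tw$, and suppose that $|\na u_t|\ge k>0$ in $D$ for $0\le t\le1$. Let $\varphi$ be continuous on an interval containing the values of $u_0$ and $u_1$, with $|\varphi-\varphi_0|\le\eta$ there for some constant $\varphi_0$. Then, in the sense of distributions,
\begin{equation}\label{divform}
\varphi(u_1)-\varphi(u_0)=\dv(b\,w)-b\cdot\na w-c\,w,
\end{equation}
where $|b|\le\eta/k$ and $|c|\le C(N)\,\eta\,k^{-2}\,(|D^2u_0|+|D^2u_1|)$.
\end{lm}

\begin{proof}
We may assume that $\varphi_0=0$. Put $X_t=\na u_t/|\na u_t|^2$ and
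\[
b=\int_0^1\varphi(u_t)\,X_t\,dt,\qquad c=\int_0^1\varphi(u_t)\,\dv X_t\,dt .
\]
If $\varphi\in C^1$, then $\dv b-c=\int_0^1\varphi'(u_t)\,dt$, and multiplication by $w$ gives \eqref{divform}. Both sides of \eqref{divform} pass to the limit under uniform convergence of $\varphi$.
\end{proof}

Suppose in addition that $|\na u_t|\le1/k$ and $-\De_pu_i=\ka_i\,\varphi(u_i)$, with $|\ka_i-1|\le\ep$. Subtracting the two equations, we find
\begin{equation}\label{eqw}
\cL w:=-\dv(a\na w)+b\cdot\na w=\dv(bw)-cw+g,\qquad |g|\le2\ep\sup|\varphi| .
\end{equation}
Here $a$ is the average over $t$ of the differential of $\xi\mapsto|\xi|^{p-2}\xi$ at $\na u_t$, so it is uniformly elliptic. The functions $v=w^\pm$ satisfy
\begin{equation}\label{kato}
\cL v\le\dv(bv)-cv+|g| .
\end{equation}
To check this, test \eqref{eqw} with $\pm\zeta\min(v/\de,1)$, where $\zeta\ge0$. The terms in which the truncation is differentiated are bounded below by $-\int_{\{0<v<\de\}}\zeta\,|b|\,|\na v|$, which tends to $0$ with $\de$.

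The next lemma provides the gain at each scale. It is a well-known consequence of the weak Harnack inequality, and we include the short proof.

\begin{lm}\label{lm:gain}
Let $\cL=-\dv(a\na\,\cdot\,)+b\cdot\na$, with $a$ uniformly elliptic and $a,b$ bounded. Let $m\ge0$, and let $v\le m$ be a Lipschitz function with $\cL v\le\dv F+G$ in $D$. Put $E=\|F\|_{L^{2N}(D)}+\|G\|_{L^N(D)}$. There are $\theta\in(0,1)$ and $C$, depending only on $N$ and on the bounds for $a$ and $b$, such that the following holds.
\begin{itemize}
\item[(a)] Let $D=S\cap\cH_\la$ with $|\la|\le1/4$. If $v\ge0$ in $D$ and $v=0$ on $\pi_\la$, then $v\le\theta m+CE$ on $D\cap\pa B_1$.
\item[(b)] Let $D=B_{4r}(y)\cap B_\rho\cap\cH_\la$ with $y\in\pa B_\rho$ and $r\le1$. If $\mu\ge0$ and $v\le\mu$ on $\pa D\cap B_{4r}(y)$, then $v\le\theta m+\mu+Cr^{1/2}E$ in $D\cap B_r(y)$.
\end{itemize}
\end{lm}

\begin{proof}
In (a) set $\mu=0$; in (b) we may assume that $\mu<m$. Let $Z=\min(m-v,m-\mu)$ in $D$ and $Z=m-\mu$ outside $D$. The weak Harnack inequality \cite[Theorems 8.18 and 8.26]{GT} gives
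\begin{equation}\label{wh}
r^{-N}\int_{B_{2r}(y)}Z\le C\Big(\inf_{B_r(y)}Z+r^{1/2}E\Big).
\end{equation}
In (b), half of $B_{2r}(y)$ lies outside $D$, and the claim follows.

In (a), \eqref{wh} holds with $r=1/10$ for every $y\in\pa B_1$. Join $-\om$ to a given point of $\pa B_1$ by a chain of at most $40$ such centers, with steps not longer than $r$. Since $Z=m$ in $B_r(-\om)$, iteration of \eqref{wh} gives $m\le C(Z+E)$ on $\pa B_1$.
\end{proof}

To use these lemmas we must know where $\na u\ne0$. We begin with the behavior at infinity. Set $\ga=(N-p)/(p-1)$.

\begin{lm}\label{lm:tail}
In case {\rm(ii)}, the functions $u_R(x)=u(Rx)/u(Re_1)$ converge to $|x|^{-\ga}$ in $C^1_{\rm loc}(\RN\setminus\{0\})$ as $R\to\infty$, and $\int_{|x|>R}u^q\to0$. Both limits are uniform with respect to $u$ and $\ep\in[0,1/2]$.
\end{lm}

\begin{proof}
We have $-\De_pu=h\,u^{p-1}$ with $0\le h\le C(1+|x|)^{-p-\beta}$; in particular $u>0$. Fix $0<s<\min(\sigma,\ga)$. The function $\psi=|x|^{-s}$ satisfies $-\De_p\psi=c_s|x|^{-p}\psi^{p-1}$ with $c_s>0$. Let $R$ be so large that $h\le2^{1-p}c_s|x|^{-p}$ for $|x|\ge R$. Let $\ell$ and $\ell_0$ be the suprema of $u/\psi$ on $\{|x|\ge R\}$ and on $\pa B_R$; both are finite. Then $-\De_pu\le-\De_p(\ell\psi/2)$ outside $B_R$, so that $\ell\le\max(\ell/2,\ell_0)$ by comparison. Thus $\ell=\ell_0$.

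By this fact and Harnack's inequality, any sequence of functions $u_R$ with $R\to\infty$ has a subsequence that converges in $C^1_{\rm loc}(\RN\setminus\{0\})$. The limit $v$ is positive and $p$-harmonic, with $v(e_1)=1$ and $v\le C|x|^{-s}$ for $|x|\ge1$. For a positive $p$-harmonic function with an isolated singularity at $0$, the product $|x|^\ga v$ has a finite limit at $0$ (see \cite{Se}, \cite{KV}). Comparison then gives $v=|x|^{-\ga}$.

It follows that $x\cdot\na u/u\to-\ga$ uniformly as $|x|\to\infty$. Hence $\sigma\le\ga$, and $u\le C_{\ga'}|x|^{-\ga'}$ for each $\ga'\in(0,\ga)$. Since $\beta>0$ and $\sigma\le\ga$ imply $\ga q>N$, the second claim follows.
\end{proof}

The last lemma collects the exact symmetry results. Case (i) is Brock's theorem, and case (ii) follows from his method by a truncation.

\begin{lm}\label{lm:radial}
Let $U$ satisfy the assumptions of Theorem \ref{main} with $\ep=0$. Then $U$ is radial about some point, which is the origin in case {\rm(i)}. Moreover, $f(\max U)>0$, and $U'(r)<0$ for $r>0$, including $r=1$ in case {\rm(i)}.
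\end{lm}

\begin{proof}
By the strong maximum principle, $U>0$. In case (iii), the symmetry and the sign of $U'$ are the theorem of Li and Ni \cite{LN}. Uniqueness for the radial Cauchy problem gives $f(\max U)>0$.

For the other cases, we recall some properties of the continuous Steiner symmetrization $v^t$, $t\ge0$, of a Lipschitz function $v\ge0$ supported in $\overline B_R$ (see \cite{Br}). It is supported in $\overline B_R$, it is equimeasurable with $v$, and it commutes with truncations. Also,
\[
|v^t-v|\le t\,R\,{\rm Lip}(v),\qquad \cD(v,t):=\int|\na v|^p-\int|\na v^t|^p\ge0 .
\]
Suppose that $v$ is $C^1$ in $\{0<v<\max v\}$ and that $\cD(v,t)=o(t)$ in every direction. Then, by \cite[Theorems 6.1 and 6.2]{Br}, the part of that set where $\na v\ne0$ is a disjoint union of open annuli, on each of which $v$ is radial and decreasing.

Consider case (ii). For small $\de>0$, Lemma \ref{lm:tail} shows that $\{U=\de\}$ is a regular radial graph. It also shows that, on $\{\de\le U\le2\de\}$, $|x|$ is comparable to a number $R_\de$ and $|\na U|\le C\de/R_\de$. Let $v=v_\de=(U-\de)^+$. By convexity and the equation,
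\[
\frac{\cD(v,t)}p\le-\int_{\{U>\de\}}f(U)\,(v^t-v)+\int_{\{U=\de\}}|\na U|^{p-1}\,v^t .
\]
The first integral is $o(t)$. Indeed, equimeasurability applied to a primitive of $f$ gives $\int_{\RN}f(\de+v)(v^t-v)=o(t)$, and the set $\{v^t>0=v\}$ has measure at most $|\{0<v\le C_\de t\}|=o(1)$. On $\{U=\de\}$ we have $v^t=\min(v,\de)^t\le C\de t$ for small $t$. Hence the second integral is at most $C\de t\int_{\RN}f(U)$, and $f(U)$ is integrable by Lemma \ref{lm:tail}.

For $\de<\de'$ we have $\cD(v_\de,t)-\cD(v_{\de'},t)=\cD(\min(v_\de,\de'-\de),t)\ge0$. Letting $\de\to0$, we obtain $\cD(v_{\de'},t)=o(t)$ for every $\de'>0$. In case (i) the same holds with $\de'=0$, since there is no boundary integral.

Fix a small $\de'$, with $\de'=0$ in case (i). On each of the annuli, $r^{N-1}|U'|^{p-1}$ is increasing, because $f>0$. So $\na U\ne0$ on the outer sphere, which must therefore be the level surface $\{U=\de'\}$. Thus there is only one annulus. In its hole $\na U=0$, and $f>0$ forces the hole to be a point. Since $\de'$ is arbitrarily small, the proof is complete.
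\end{proof}

\section{Stability for the Gidas--Ni--Nirenberg theorem: the proof}\label{sec:4}
Suppose that \eqref{linear} is false. Then there are solutions $u_j$, with the same data $N,p,f,M,q,\sigma$, such that $\cA(u_j,z)\ge j\,\ep_j$ for every admissible center $z$. In particular $\ep_j\to0$. We omit the index $j$; the symbols $o$ and $O$ refer to $j\to\infty$, and all statements are meant for large $j$.

In cases (ii) and (iii), a subsequence converges, uniformly and in $C^1_{\rm loc}$, to a function $U$ as in Lemma \ref{lm:radial}. Choose $z$ with $\cA(u,z)\le2\inf\cA(u,\cdot)$. Then $\cA(u,z)\to0$, so $z$ tends to the center of $U$. We translate $z$ to the origin, which only affects the constant in the decay bound.

In case (i), let $\tilde u\in W^{1,p}_0(B)$ solve $\De_p\tilde u=\De_pu$. Then $\tilde u\le u\le\tilde u+\ep$, and a subsequence of $\tilde u$ converges in $C^1(\overline B)$ to a function $U$ as in Lemma \ref{lm:radial}.

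In all cases $U$ is now radial about the origin, and
\[
A:=\cA(u,0)\to0,\qquad \ep=o(A).
\]
In case (i) we set $\rho=1-\sqrt{\ep A}$, so that $1-\rho=o(A)$. We then have
\begin{equation}\label{layer}
c_0(1-|x|)\le u\le C(1-|x|)+\ep \ \mbox{ in } B,\qquad \sup_{B_\rho}|\na u-\na U|\to0 .
\end{equation}
To obtain the last claim, note that on a ball of radius $1-\rho$ centered at $x\in B_\rho$, the function $u$ differs from the affine approximation of $\tilde u$ at $x$ by $o(1-\rho)$. It suffices to rescale that ball to unit size.

Fix any sequence of directions $\om$. After rotating each $u$, we may assume that $\om=e_1$. The cap is $\Si_\la=B_\rho\cap\cH_\la$, with $\la\ge0$, in case (i), and $\Si_\la=\cH_\la$ in the other cases.

\begin{prop}\label{prop:core}
There are a compact set $K\subset\Om\cap\cH_0$ and a constant $C$ such that, for every sequence $\la=O(A)$, the function $v=w_\la^-$ satisfies
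\[
\sup_{\Si_\la}v\le C\max_Kv+o(A).
\]
In cases {\rm(ii)} and {\rm(iii)} the same holds for $v=w_\la^+$.
\end{prop}

\begin{proof}
Let $m=\sup_{\Si_\la}v$. We estimate $v$ in three regions, separated by radii $r_1<R_1$. Below, $\theta'$ denotes constants smaller than $1$. None of the choices depends on the sequence $\la$.

\emph{Step 1: near the origin.} Let $f_0=f(U(0))>0$, and let $P$ be the negative multiple of $|x|^{p'}$ with $-\De_pP=f_0$. Given a small $\eta>0$, choose $r_1$ so that $|\ka f(u)-f_0|\le\eta$ and $|f(u)-f_0|\le\eta$ in $B_{8r_1}$. Set $r_0=(A/\eta)^{1/p'}$. Then $r_0\to0$ and, since $p'>1$, $\la=o(r_0)$.

Let $r_0\le r\le r_1$ and $\hat u(x)=r^{-p'}u(rx)$. We have $|\De_p\hat u+f_0|\le\eta$ in $B_8$, and the oscillation of $\hat u$ on $\pa B_8$ is at most $Ar^{-p'}\le\eta$. By comparison, the oscillation of $\hat u-P$ in $B_8$ is at most $C\eta$. Hence, for small $\eta$, both $\hat u$ and its reflection in $\pi_{\la/r}$ have gradients close to $\na P$ in a fixed neighborhood of $\overline S$. Their Hessians are bounded in $L^{2N}(S)$.

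Lemma \ref{lm:div} applies in $S$ with $\varphi(t)=f(r^{p'}t)$ and $\varphi_0=f_0$. It gives $\|b\|_\infty+\|c\|_{2N}\le C\eta$. We use \eqref{kato} and Lemma \ref{lm:gain}(a), and scale back, to get
\[
v\le(\theta+C\eta)\,m+C\ep \ \mbox{ on } \ \Si_\la\cap\pa B_r .
\]
Here $\theta$ and $C$ do not depend on $\eta$ or $r$. We fix $\eta$ so that $\theta+C\eta<1$.

In $B_{2r_0}$ we have $-\De_pu=f_0+o(1)$, by the continuity of $f$. The oscillation of $u$ there is at most $Cr_0^{p'}=O(A)$. Thus, for some positive $\tau=o(1)$,
\[
-\De_pu\le-\De_p\big((1+\tau)u^\la\big) \ \mbox{ in } \ D=\Si_\la\cap B_{r_0},
\]
and the same holds with $u$ and $u^\la$ interchanged. By comparison, $\sup_Dv\le\sup_{\pa D}v+\tau\,O(A)$. Altogether,
\begin{equation}\label{inner}
v\le\theta'm+o(A) \ \mbox{ in } \ \Si_\la\cap B_{r_1}.
\end{equation}

\emph{Step 2: far from the origin.} Let $m_1$ be the supremum of $v$ on $\Si_\la\cap\{r_1\le|x|\le R_1\}$. We claim that, for a suitable $R_1$,
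\begin{equation}\label{outer}
v\le\max(\theta'm,m_1)+o(A) \ \mbox{ in } \ \Si_\la\setminus B_{R_1}.
\end{equation}

\emph{Case} (i). Let $D=\Si_\la\cap\{|x|>1/2\}$ and $d(x)=\rho-|x|$. By \eqref{layer}, $\na u$ and $\na u^\la$ are uniformly close to $\na U$ in $D$, so \eqref{eqw} and \eqref{kato} hold there. Summing the interior $W^{2,2N}$ estimates over Whitney balls, we see that $d\,D^2u$ is bounded in $L^{2N}(B_\rho\setminus B_{1/4})$. Since $d(x)\le d(x^\la)$ in $\Si_\la$, we get $\|d\,c\|_{L^{2N}(D)}\le C$. By Hardy's inequality in $B_\rho$, with the exponent conjugate to $2N$, and by duality, every bounded function $\zeta$ on $D$ satisfies
\begin{equation}\label{hardy}
c\,\zeta=\dv F \ \mbox{ in } \ D,\ \mbox{ for some $F$ with } \ \|F\|_{L^{2N}}\le C\sup|\zeta| .
\end{equation}
We use this with $\zeta=v$ in \eqref{kato}. We have $v\le u=o(A)$ on $\pa B_\rho$ and $v=0$ on $\pi_\la$. So Lemma \ref{lm:gain}(b) gives $v\le(\theta+Cr^{1/2})\,m+o(A)$ where $d<r$. It suffices to fix $r$ small and $R_1=1-r/2$.

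\emph{Case} (ii). For large $R$, Lemma \ref{lm:tail} shows that $u_R$ and its reflection in $\pi_{\la/R}$ are $C^1$ close to $|x|^{-\ga}$ in a neighborhood of $\overline S$. With $\mu=u(Re_1)$, the non-linearity in their equations is $\varphi(t)=R^p\mu^{1-p}f(\mu t)$. On the range of their values, $|\varphi|\le CR^{-\beta}$. As in Step 1, $v\le(\theta+CR^{-\beta})\,m+C\ep$ on $\Si_\la\cap\pa B_R$. It suffices to take $R_1$ large.

\emph{Case} (iii). Choose $R_1$ so that $u,u^\la<t_0$ outside $B_{R_1}$, and set $\tau=(1-\ep)/(1+\ep)$. In the open set where $x\in\Si_\la$, $|x|>R_1$ and $u>u^\la$, we have $f(u)\le f(u^\la)\le0$. Therefore
\[
-\De u\le(1-\ep)f(u^\la)\le-\De(\tau u^\la)
\]
there. The function $u-\tau u^\la$ tends to $0$ at infinity, and is at most $m_1+2t_0\ep$ on the boundary of that set. The maximum principle gives \eqref{outer} for $w_\la^-$. For $w_\la^+$, interchange $u$ and $u^\la$.

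\emph{Step 3: the intermediate shell.} Take $R_2>R_1$, with $R_2<1$ in case (i), and let $T=\{r_1/2<|x|<R_2\}$. Near $\overline T$, both $u$ and $u^\la$ converge to $U$ in $C^1$, and $\na U\ne0$. So \eqref{kato} holds in $T$, with $\|b\|_\infty+\|c\|_{2N}\le C$. Since $v=0$ on $\pi_\la$, the local maximum principle \cite[Theorems 8.17 and 8.25]{GT} yields
\[
m_1\le C\big(\|v\|_{L^{2N}(T\cap\cH_\la)}+\ep\big).
\]
Set $K=\overline T\cap\{x_1\ge\de\}$. The rest of $T\cap\cH_\la$ has measure at most $C\de$, whence
\[
m_1\le C\max_Kv+C\de^{1/(2N)}m+C\ep,
\]
with $C$ independent of $\de$. We fix $\de>0$ so that $C\de^{1/(2N)}\le1/2$. Together with \eqref{inner} and \eqref{outer}, this gives $m\le\theta'm+C\max_Kv+o(A)$, and the claim follows.
\end{proof}

We can now move the plane.

\begin{prop}\label{prop:one}
In case {\rm(i)}, $w_0\ge-o(A)$ in $\overline B\cap\cH_0$. In cases {\rm(ii)} and {\rm(iii)}, there is $\la=O(A)$ such that $\sup_{\RN}|w_\la|=o(A)$.
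\end{prop}

\begin{proof}
On $K$ we have $|w_0|\le A$. As $j\to\infty$ and $\mu\to0$, $\pa_\mu w_\mu$ tends uniformly on $K$ to $-2\,\pa_1U>0$. Hence there is a constant $\Lambda$ such that $w_{-\Lambda A}<0<w_{\Lambda A}$ on $K$. The critical position $\la$ is the least $\mu$ such that $w_\mu\ge0$ on $K$. Here $\mu$ ranges in $[0,\Lambda A]$ in case (i), and in $[-\Lambda A,\Lambda A]$ otherwise.

Write $w=w_\la$. By Proposition \ref{prop:core},
\begin{equation}\label{almostpos}
m:=\sup_{\Si_\la}w^-=o(A).
\end{equation}
Unless we are in case (i) and $\la=0$, the function $w$ vanishes at some point of $K$. We consider the indices $j$ for which this happens.

Equation \eqref{eqw} holds with uniform bounds on any fixed shell compactly contained in $\Om\setminus\{0\}$. There $c=\dv b'$, where $b'$ is the gradient of a Newtonian potential; it is bounded, because $c$ is bounded in $L^{2N}$. With $\tilde b=b-b'$, the function $W=w+m$ solves
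\[
-\dv(a\na W+\tilde b\,W)+\tilde b\cdot\na W=g-\dv(m\,\tilde b),
\]
and it is non-negative in $\Si_\la$. We apply Harnack's inequality \cite[Theorems 8.17 and 8.18]{GT} along a chain of balls that starts from the zero of $w$. It gives
\begin{equation}\label{small}
\max_{K'}|w|\le C_{K'}\,(m+\ep)=o(A)
\end{equation}
for every compact set $K'\subset\Om\cap\cH_0$. In cases (ii) and (iii), we conclude by applying Proposition \ref{prop:core} to $w^+$, since $w$ is odd with respect to $\pi_\la$.

In case (i), we show that $\la=o(A)$. In $\overline{\Si_\la}$ we have
\begin{equation}\label{geom}
1-|x^\la|\ge\tfrac12\big(|x|^2-|x^\la|^2\big)=2\la\,(x_1-\la).
\end{equation}
So \eqref{layer} gives $w\ge c_0\la-o(A)$ on $\pa B_\rho\cap\{x_1\ge3/4\}$. Fix a small $r>0$, and apply Lemma \ref{lm:gain}(b) to $v=c_0\la-w$ at $y=\rho e_1$. By \eqref{almostpos}, $v\le c_0\la+o(A)$. Since $|w|\le CA$, \eqref{eqw} and \eqref{hardy} give $E\le CA$. At the point $(1-r/2)e_1$, where \eqref{small} holds, we obtain
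\[
c_0\la\le\theta\,c_0\la+Cr^{1/2}A+o(A).
\]
As $r$ is arbitrary, $\la=o(A)$. This is trivially true for the indices with $\la=0$.

Finally, $u$ is uniformly Lipschitz in $B_\rho$, and $u=o(A)$ outside $B_\rho$. Hence \eqref{almostpos} implies that $w_0\ge-o(A)$ in $\overline B\cap\cH_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
In case (i), choose $x,y$ with $|x|=|y|$ and $u(x)-u(y)=A$, and let $\om=(x-y)/|x-y|$. Then $x\in\cH_0$ and $w_0(x)=-A$, contrary to Proposition \ref{prop:one}.

Consider cases (ii) and (iii). The sequence of directions in Proposition \ref{prop:one} is arbitrary, so its conclusion is uniform in $\om$. Let $\la(\om)=O(A)$ be the critical position and $\mathcal R_\om$ the corresponding reflection. Set $z=(\la(e_1),\dots,\la(e_N))$. The map $\mathcal I(x)=2z-x$ is the composition of the $\mathcal R_{e_i}$, so $u\circ\mathcal I=u+o(A)$. The map $(\mathcal R_\om\circ\mathcal I)^2$ is the translation by $4\tau\om$, where $\tau=\la(\om)-z\cdot\om=O(A)$. Therefore
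\[
u(\om+4\tau\om)-u(\om)=o(A).
\]
Since $U'(1)<0$, this forces $\tau=o(A)$. As $u$ is uniformly Lipschitz, it changes by $o(A)$ under reflection in any plane through $z$. Thus $\cA(u,z)=o(A)$, while $\cA(u,z)\ge A/2$ by our choice of the origin. This contradiction proves \eqref{linear}.

It remains to prove \eqref{relative}, for an arbitrary solution in case (ii). By Harnack's inequality, $u(x)\le Cu(y)$ whenever $|x|=|y|$, so we may assume that $\ep$ is small. Then \eqref{linear}, used at a maximum point of $u$, and the decay of $u$ give $|z|\le C$. We translate $z$ to the origin.

Fix a direction, and let $W=\log u^0-\log u$, where $u^0$ is the reflection of $u$ in $\pi_0$. By Harnack's inequality $W$ is bounded, and by \eqref{linear} $|W|\le C_R\,\ep$ in each ball $B_R$. With $\mu=u(Re_1)$, the function $\ell=\log u_R$ solves
\[
-\De_p\ell=(p-1)|\na\ell|^p+\ka(Rx)\,\varphi(\ell),\qquad \varphi(t)=R^p(\mu e^t)^{1-p}f(\mu e^t).
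\]
On the range of $\ell$ in $S$ we have $|\varphi|\le CR^{-\beta}$. When we subtract the reflected equation, the gradient term only adds a bounded drift to $\cL$. So Lemmas \ref{lm:div}, \ref{lm:gain}(a) and \ref{lm:tail} give $|W|\le\theta'\sup|W|+C\ep$ outside a fixed ball, with $\theta'<1$. Hence $\sup|W|\le C\ep$, which is \eqref{relative}.
\end{proof}

For the Laplacian and Lipschitz $f$, critical points do no harm. The plane can then start from $\pa B$, and compactness is not needed.

\begin{proof}[Proof of Theorem \ref{explicit}]
We may assume that $\ep$ is small. Let $v\in H^1_0(B)$ solve $-\De v=f(|x|,u)$. Then $|u-v|\le C\ep$, $v\in W^{2,2N}(B)$ and $|\na v|\le C$. Since $f(|x|,u)\ge-Lu$, the function $v+C\ep$ is a non-negative supersolution of $-\De+L$. It exceeds $1/(2M)$ on a ball of computable radius. The weak Harnack inequality and Hopf's barrier give $v\ge c_0(1-|x|)-C\ep$.

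Fix a direction, say $e_1$. For $0\le\la<1$, let $\Si=B\cap\cH_\la$, $w=v^\la-v$ and $m(\la)=\sup_\Si w^-$. By the assumptions on $f$ and by \eqref{geom},
\[
-\De w\ge-L|w|-C\ep \ \mbox{ in } \Si,\qquad w\ge2c_0\la\,(x_1-\la)-C\ep \ \mbox{ on } \pa\Si .
\]
The Aleksandrov estimate \cite[Theorem 9.1]{GT} gives $m(\la)\le C\ep+C\,|\{w<0\}|^{1/N}m(\la)$. Hence there are $\de>0$ and $C_1$ such that
\begin{equation}\label{impl}
w\ge0 \ \mbox{ in } \ \Si\cap\cH_{\la+\de}\quad\Longrightarrow\quad m(\la)\le C_1\ep .
\end{equation}
On the other hand, if $m(\la)\le2C_1\ep$, then $-\De w+Lw\ge-C\ep$. The maximum principle gives
\[
w\ge2c_0\la\,\frac{\sinh\big(\sqrt L\,(x_1-\la)\big)}{\sinh\sqrt L}-C_2\ep \ \mbox{ in } \ \Si .
\]
If also $\la\ge C_3\ep$, with $C_3$ large, then the premise of \eqref{impl} holds.

Thus, on $[C_3\ep,1)$, the continuous function $m$ takes no value in $(C_1\ep,2C_1\ep]$. By \eqref{impl}, $m\le C_1\ep$ for $\la>1-\de$. Therefore $m\le C_1\ep$ on the whole interval. Since $v$ is Lipschitz, $m(\la)\le C\ep$ for all $\la\ge0$. If $|y|\le|x|$ and $x\ne y$, then $y=x^\la$ with $x\in\cH_\la$, for some direction and some $\la\ge0$. The conclusion follows.
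\end{proof}

For the critical exponent the radial solutions are explicit, and we can compare $u$ with one of them.

\begin{corollary}\label{cor}
Let $1<p<N$, $q=\frac{Np}{N-p}-1$ and $\sigma>\frac{N-p}p$. Let $u\ge0$ solve $\De_pu+\ka\,u^q=0$ in $\RN$, with $|\ka-1|\le\ep$, $0<\ep\le1/2$, $\sup u\ge1/M$ and $u\le M(1+|x|)^{-\sigma}$. Then there is an Aubin--Talenti solution $U$ of $\De_pU+U^q=0$ such that
\[
|u-U|\le C\,\ep\,U \ \mbox{ in } \ \RN,\qquad C=C(N,p,\sigma,M).
\]
\end{corollary}

\begin{proof}
We are in case (ii). Translate $z$ to the origin, let $V$ be as in Remark \ref{rem}(a), and define
\[
\Phi_V(r)=\int_0^rV^q\,s^{N-1}\,ds,\qquad Y(r)=\int_r^\infty\big(s^{1-N}\Phi_V(s)\big)^{\frac1{p-1}}\,ds .
\]
Then $-\De_pY=V^q$. By \eqref{relative} and comparison, $|\log(u/Y)|+|\log(V/Y)|\le C\ep$. Let $U$ be the Aubin--Talenti solution centered at $0$ with $U(0)=Y(0)$; it is obtained from $\Phi_U$ by the same formula. Put $m(r)=\sup_{[0,r)}|\log(Y/U)|$. The number $m(\infty)$ is finite, since both functions are comparable to $r^{-\ga}$ at infinity.

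We have $|\log(\Phi_V/\Phi_U)(r)|\le q\,m(r)+C\ep$. Hence $|Y'-U'|\le C_R\,(m+\ep)$ on $[0,R]$, and Gronwall's lemma gives $m(R)\le C_R\,\ep$. For $r\ge R\ge1$, the functions $\Phi_V$ and $\Phi_U$ are bounded below by a positive constant. So, for all $r>0$,
\[
\Big|\log\frac{\Phi_V(r)}{\Phi_U(r)}\Big|\le C_R\,\ep+C\,m(\infty)\int_R^\infty(V^q+U^q)\,s^{N-1}\,ds .
\]
The right-hand side also bounds $(p-1)\,m(\infty)$. By Lemma \ref{lm:tail}, the integral is uniformly small for large $R$. We conclude that $m(\infty)\le C\ep$.
\end{proof}

\begin{remark}
For $p=2$, a linear estimate in the energy norm was proved in \cite{CFM}, under an energy bound and with an integral measure of the deviation of $\ka$. Corollary \ref{cor} has stronger assumptions, and in return it is pointwise and holds for every $p\in(1,N)$.
\end{remark}

\begin{thebibliography}{DGPV}
\bibitem[ABR]{ABR} A. Aftalion, J. Busca, W. Reichel, \emph{Approximate radial symmetry for overdetermined boundary value problems}, Adv. Differential Equations 4 (1999), 907--932.
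\bibitem[BN]{BN} H. Berestycki, L. Nirenberg, \emph{On the method of moving planes and the sliding method}, Bol. Soc. Brasil. Mat. 22 (1991), 1--37.
\bibitem[Br]{Br} F. Brock, \emph{Continuous rearrangement and symmetry of solutions of elliptic problems}, Proc. Indian Acad. Sci. Math. Sci. 110 (2000), 157--204.
\bibitem[CCG]{CCG} G. Ciraolo, M. Cozzi, M. Gatti, \emph{A quantitative study of radial symmetry for solutions to semilinear equations in $\mathbb R^n$}, J. Math. Pures Appl. (2025).
\bibitem[CCPP]{CCPP} G. Ciraolo, M. Cozzi, M. Perugini, L. Pollastro, \emph{A quantitative version of the Gidas--Ni--Nirenberg theorem}, J. Funct. Anal. 287 (2024).
\bibitem[CFM]{CFM} G. Ciraolo, A. Figalli, F. Maggi, \emph{A quantitative analysis of metrics on $\mathbb R^n$ with almost constant positive scalar curvature, with applications to fast diffusion flows}, Int. Math. Res. Not. (2018), 6780--6797.
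\bibitem[CL]{CL} G. Ciraolo, X. Li, \emph{A quantitative symmetry result for $p$-Laplace equations with discontinuous nonlinearities}, Math. Ann. (2025).
\bibitem[CMV]{CMV} G. Ciraolo, R. Magnanini, V. Vespri, \emph{H\"older stability for Serrin's overdetermined problem}, Ann. Mat. Pura Appl. 195 (2016), 1333--1345.
\bibitem[CV]{CV} G. Ciraolo, L. Vezzoni, \emph{A sharp quantitative version of Alexandrov's theorem via the method of moving planes}, J. Eur. Math. Soc. 20 (2018), 261--299.
\bibitem[DGPV]{DGPV} S. Dipierro, J. Gon\c{c}alves da Silva, G. Poggesi, E. Valdinoci, \emph{A quantitative Gidas--Ni--Nirenberg-type result for the $p$-Laplacian via integral identities}, J. Funct. Anal. (2025).
\bibitem[Ga]{Ga} M. Gatti, \emph{Approximate radial symmetry for $p$-Laplace equations via the moving planes method}, Calc. Var. Partial Differential Equations (2025).
\bibitem[GNN]{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry and related properties via the maximum principle}, Comm. Math. Phys. 68 (1979), 209--243.
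\bibitem[GT]{GT} D. Gilbarg, N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.
\bibitem[KV]{KV} S. Kichenassamy, L. V\'eron, \emph{Singular solutions of the $p$-Laplace equation}, Math. Ann. 275 (1986), 599--615.
\bibitem[LN]{LN} Y. Li, W.-M. Ni, \emph{Radial symmetry of positive solutions of nonlinear elliptic equations in $\mathbb R^n$}, Comm. Partial Differential Equations 18 (1993), 1043--1054.
\bibitem[Lb]{Lb} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.
\bibitem[Ro]{Ro} E. Rosset, \emph{An approximate Gidas--Ni--Nirenberg theorem}, Math. Methods Appl. Sci. 17 (1994), 1045--1052.
\bibitem[Se]{Se} J. Serrin, \emph{Local behavior of solutions of quasi-linear equations}, Acta Math. 111 (1964), 247--302.
\bibitem[SX]{SX} Q. Shen, J. Xie, \emph{A quantitative Gidas--Ni--Nirenberg theorem for the fractional Laplacian}, arXiv:2609.14618.
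\end{thebibliography}
\end{document}
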